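# Lossless Three-Boson States in a Harmonic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three identical bosons with zero-range interactions in an isotropic harmonic potential, without the adiabatic hyperspherical approximation. We prove that every oscillator level of zero angular momentum carries an infinite sequence of finite scattering lengths at which an interacting eigenstate has no Efimov component. Such a state is an eigenstate for every three-body parameter, and its width is exactly zero for every inelasticity parameter. The Efimov surfaces of the trapped problem therefore contain entire rays, along which the radial law fails and avoided crossings close. We also derive the leading width between these points in closed form. For the lowest level, its average over one period reproduces the free-space recombination rate.

## 1 Introduction

Efimov showed in 1970 that three identical bosons with a diverging scattering length $a$ have a geometric sequence of bound states [1]. The effect was first seen as a resonance in the loss of ultracold cesium atoms [2], and loss remains a main obstacle to studying these states. Three atoms that come close together can form a deeply bound dimer and a fast atom. In the zero-range theory, the short-distance physics enters through a three-body parameter $\kappa_*$ and an inelasticity parameter $\eta_*$ [3]. Both act only on the part of the wave function that oscillates as $R^{\pm is_0}$ at small hyperradius $R$, where $s_0=1.00624$. We call this part the Efimov component.

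A deep optical lattice can isolate three atoms in a harmonic potential, with frequency $\omega$ and oscillator length $a_{\rm ho}$. Jonsell, Heiselberg and Pethick treated this system with the hyperspherical method [4]. Werner and Castin solved it at $1/a=0$, where the hyperspherical channels separate and all but one contain long-lived states without an Efimov component [5]. Spectra at finite $a$ have been computed with finite-range potentials [6, 7] and by expansion in oscillator states [8, 9].

Portegies and Kokkelmans extended Efimov's radial law to the trap [10]. They introduced spherical coordinates $(T,\vartheta,\xi)$ in the space of the wave number, $1/a$ and $1/a_{\rm ho}$. In the adiabatic approximation, they found that the levels of the lowest channel lie on the surfaces

$$T=\kappa_*\,e^{-\phi(\xi,\vartheta)/s_0}\,e^{-n\pi/s_0},\qquad n\in\mathbb Z. \tag{1}$$

They showed that the trap can strongly reduce the widths of these levels, and that channel coupling turns level crossings into avoided crossings. At finite $a$, this coupling also feeds an Efimov component into the higher channels. One would therefore expect every interacting state of zero angular momentum to decay.

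In this paper we include the coupling exactly, and show that this expectation and Eq. (1) both fail on infinitely many rays. For each oscillator level and each sufficiently large integer $l$, there is an exactly lossless state at

$$\frac{a_{\rm ho}^2}{a^2}=2l-\frac32+\frac{2\delta_*}{\pi}+o(1),\qquad \delta_*\approx1.406, \tag{2}$$

whatever the values of $\kappa_*$ and $\eta_*$. We then show that levels cross exactly on these rays, and we determine the width between them.

The mechanism is the interference of two decay paths, known from the work of Friedrich and Wintgen [11]. Happ and Naidon have found stable three-body resonances in free space by tuning system parameters [12]. The states found here differ in that their positions involve no short-range parameter. To our knowledge, no such interacting states were known in the trap at finite $a$ and zero angular momentum. Our derivation uses the oscillator expansion of Kestner and Duan [8] and the zero-energy solution method of Refs. [13, 14].

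## 2 Framework

We set $\hbar=m=\omega=1$, so that $a_{\rm ho}=1$, and consider relative motion with zero angular momentum. The Jacobi coordinates are $\mathbf x=(\mathbf r_2-\mathbf r_3)/\sqrt2$ and $\mathbf y=\sqrt{2/3}\,[\mathbf r_1-(\mathbf r_2+\mathbf r_3)/2]$. The free Hamiltonian is $H_0=\frac12(-\Delta_x-\Delta_y+x^2+y^2)$. The cyclic permutation $P$ rotates the pair $(\mathbf x,\mathbf y)$ by $2\pi/3$. The interaction is the Bethe–Peierls condition

$$\Psi=A(y)\,(1/x-\gamma)+o(1)\quad(x\to0),\qquad \gamma=\sqrt2/a>0. \tag{3}$$

Let $b_n=(3/2)_n/n!$, and let $\varphi_n(y)=\pi^{-3/4}b_n^{-1/2}L_n^{1/2}(y^2)e^{-y^2/2}$ be the s-wave oscillator states. We write

$$\Psi=2\pi(1+P+P^\dagger)(H_0-E)^{-1}\delta(\mathbf x)A(y),\qquad A=\sum_{n\ge0}c_n\varphi_n. \tag{4}$$

We fix a level $q\ge0$ and put $E=3+2q-2z$, with $0<|z|<1/8$. With the two-body Green function of Ref. [15], Eq. (3) becomes the Skorniakov–Ter-Martirosian (STM) equation

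$$(g_n-\gamma)c_n=\sum_mX_{nm}c_m,\qquad g_n=\frac{2\,\Gamma(n-q+z)}{\Gamma(n-q+z-\frac12)}, \tag{5}$$

where $X_{nm}=X_{mn}=4\pi\langle\delta\varphi_n|P(H_0-E)^{-1}|\delta\varphi_m\rangle$.

The three-body boundary condition of Refs. [3, 10] is $yA\propto\sin[s_0\ln(\kappa_*y/\sqrt2)-\arg\Gamma(1+is_0)+i\eta_*]$ as $y\to0$. Near the origin, $y\varphi_n\propto n^{-1/4}\sin(2\sqrt n\,y)$. Taking the sine transform gives Danilov's form [16] of the condition in the oscillator basis:

$$c_n=n^{-3/4}\Big[C\sin\big(s_0\ln(\sqrt{8n}/\kappa_*)-i\eta_*\big)+O(n^{-\beta/2})\Big]. \tag{6}$$

We take Eqs. (5) and (6) as the definition of the model. The exponent $\beta\in(0,1)$ is fixed but arbitrary, and constants in estimates may depend on $q$ and $\beta$.

Every nonzero solution gives a nonzero, square-integrable $\Psi$. Indeed, the functions $(H_0-E)^{-1}\delta\varphi_n$ are orthogonal with squared norms $O(n^{-1/2})$, and $A$ is recovered from $\Psi$ by Eq. (3). A solution with $C=0$ satisfies Eq. (6) for all $\kappa_*$ and $\eta_*$. We call it *dark*.

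**Exchange kernel**

We first need $X_{nm}$ at large indices. The function $G_s=\sum_n\sqrt{b_n}\,s^n\varphi_n$ is a Gaussian, and $G_1=\pi^{3/4}\delta$. With $u=e^{-\tau}$, a Gaussian integration gives

$$\begin{aligned}\langle G_1G_s|Pe^{-\tau(H_0-3)/2}|G_1G_{s'}\rangle&=\big[1-\tfrac u4(1+3s+3s'+ss')+u^2ss'\big]^{-3/2}\\&=(1-\tfrac u4)^{-3/2}\big[(1-\rho s)(1-\rho s')-\rho^2\zeta ss'\big]^{-3/2},\end{aligned} \tag{7}$$

where $\rho=3u/(4-u)$ and $\zeta=4(1-u)^2/(9u)$. We expand in $s$ and $s'$ and integrate over $\tau$. Writing $n^{\underline k}=n(n-1)\cdots(n-k+1)$, we obtain

$$X_{nm}=\frac{2\sqrt{b_nb_m}}{\sqrt\pi}\int_0^\infty\frac{u^{z-q}\rho^{n+m}}{(1-u/4)^{3/2}}\sum_k\frac{n^{\underline k}\,m^{\underline k}}{(3/2)_k\,k!}\,\zeta^k\,d\tau. \tag{8}$$

The integrand is $O(|u^{z}|u^{\max(n,m)-q})$ for small $u$. Hence Eq. (8) converges and is analytic at $z=0$ whenever $\max(n,m)>q$.

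Let $N=n+m$. The sum in Eq. (8) is at most $\sum_k\binom nk\binom mk\zeta^k\le(1+\sqrt\zeta)^N$, and

$$\rho(1+\sqrt\zeta)=\sqrt u\,\frac{1+2\sqrt u}{2+\sqrt u}\le\sqrt u .$$

The range $\tau>N^{-1/2}$ therefore contributes less than any power of $1/N$.

For $\tau\le N^{-1/2}$ we have $\ln\rho=-\frac43\tau+O(\tau^2)$ and $\sqrt\zeta=\frac23\tau+O(\tau^3)$. Replacing $n^{\underline k}m^{\underline k}$ by $(nm)^k$ changes the $k$th term by at most a fraction $\frac12k^2(1/n+1/m)$ of its new value. This changes the sum by at most $\frac12N\zeta e^{N\sqrt\zeta}$. The integrand thus equals

$$\big(\tfrac43\big)^{3/2}e^{-4N\tau/3}\,\frac{\sinh(\frac43\sqrt{nm}\,\tau)}{\frac43\sqrt{nm}\,\tau}+O\big((\tau+N\tau^2)e^{-2N\tau/3}\big).$$

Integration gives, uniformly in $z$,

$$X_{nm}=\sqrt{b_nb_m}\left[\frac{2}{\sqrt{3\pi nm}}\ln\frac{n+m+\sqrt{nm}}{n+m-\sqrt{nm}}+O(N^{-2})\right], \tag{9}$$

with the limiting value understood if $nm=0$.

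For $n>q$ we define $\mu_n=(n-q-\frac34)^{1/4}$. We also put $C_0^2=32/(3\pi^{3/2})$ and $\ell(x)=\frac4{\sqrt3\pi}\ln\frac{1+x+x^2}{1-x+x^2}$. Since $b_n=2\sqrt{n/\pi}\,[1+O(1/n)]$, Eq. (9) implies

$$\begin{aligned}\mu_n\mu_mX_{nm}&=\ell(\mu_n^2/\mu_m^2)\,[1+O(1/n+1/m)],&&n,m>q,\\X_{nm}&=C_0\sqrt{b_m}\,\mu_n^{-3}\,[1+O(1/n)],&&m\le q<n.\end{aligned} \tag{10}$$

**Oscillator levels**

In the block $n,m\le q$, the resolvent in Eq. (4) has a pole at $z=0$. Since $\varphi_n(0)=\pi^{-3/4}\sqrt{b_n}$, we have

$$g_n\delta_{nm}-X_{nm}=-\frac{\Pi_{nm}}{\sqrt\pi\,z}+W_{nm}(z),\qquad \Pi=\mathsf M^{1/2}J\,\mathsf M^{1/2}. \tag{11}$$

Here $W$ is analytic and real for real $z$, and $\mathsf M=\operatorname{diag}(b_{q-n})$. The matrix $J$ represents $1+P+P^\dagger$ in the states $\varphi_{q-n}(x)\varphi_n(y)$.

In the hyperspherical basis $J$ is diagonal, with eigenvalues $1+4\sin(2\pi k/3)/(\sqrt3k)$ for $k=1,\dots,q+1$ (see Sec. 4 of Ref. [10]). The first equals 3, and the others lie in $[0,\frac32]$. The first eigenvector is the purely hyperradial state, with components $\mathbf v=(\sqrt{b_nb_{q-n}})_n$.

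Let $\Lambda_q$ be the largest eigenvalue of $\Pi$, with unit eigenvector $\mathbf u$, and let $\sigma_q=\sum_n\sqrt{b_n}\,u_n$. We need two facts: *$\Lambda_q$ is simple, and $\sigma_q\ne0$.*

The sequence $b_n$ is increasing and concave, so $b_n+b_{q-n}\ge b_0+b_q>b_q$. Using $\mathbf v$ as a trial vector for $J^{1/2}\mathsf MJ^{1/2}$, which has the same eigenvalues as $\Pi$, gives

$$\Lambda_q\ge\frac32\,\frac{\sum_n b_nb_{q-n}(b_n+b_{q-n})}{\sum_n b_nb_{q-n}}>\frac32\,b_q .$$

On the hyperplane orthogonal to $\mathsf M^{1/2}\mathbf v$, the Rayleigh quotient of $\Pi$ is at most $\frac32b_q$. Hence $\Lambda_q$ is simple and $\mathbf u$ lies outside this hyperplane. It follows that $\Lambda_q\sigma_q=3\,\mathbf v\cdot\mathsf M^{1/2}\mathbf u\ne0$. For the lowest level, $\Lambda_0=3$ and $\sigma_0=1$.

**Threshold problem**

For large $\gamma$, the equations with $n>q$ approach the free STM equation at zero energy. To state it, let $(\mathcal Kf)(p)=\int_0^\infty\ell(p/p')f(p')\,dp'/p'$. The Mellin symbol of $\mathcal K$ is

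$$k(\nu)=\int_0^\infty\ell(x)x^{\nu-1}dx=\frac8{\sqrt3}\,\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)},\qquad k(\pm is_0)=1. \tag{12}$$

The threshold equation, for a function $v$ and a number $B$, is

$$v=\frac\sigma p+\mathcal Kf[v,B],\qquad f[v,B]={\rm PV}\frac{p\,v(p)}{p-1}+B\,\delta(p-1). \tag{13}$$

Physically, $\sigma$ is the amplitude of the three-atom wave, while $B$ and $v(1)$ describe the atom–dimer wave. We follow the Mellin method of Refs. [13, 14], arranged so as to single out the solution without an Efimov component.

On the line $\operatorname{Re}\nu=2$ we have

$$\operatorname{Re}[1-k(2+is)]=1+\frac{8\cosh(\pi s/6)+(4/\sqrt3)\,s\sinh(\pi s/6)}{(4+s^2)\cosh(\pi s/2)}>1 .$$

So $1-k$ has winding number zero on this line and, being even, on $\operatorname{Re}\nu=-2$. Its only poles between these lines are $\pm1$. By the argument principle, its only zeros there are $\pm is_0$.

For $1<\operatorname{Re}\nu<2$ we define

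$$\ln F_0(\nu)=\frac12\int_{-\infty}^\infty\ln[1-k(2+is)]\cot\pi(\nu-is)\,ds,\qquad \delta_*=\int_0^\infty\ln|1-k(2+is)|\,ds. \tag{14}$$

By Plemelj's formula, $F_0$ satisfies

$$F(\nu-1)=[1-k(\nu)]\,F(\nu), \tag{15}$$

which continues it meromorphically. In the strip $-1<\operatorname{Re}\nu\le2$ it has no zeros. Its only pole there is a simple one at $0$, with real residue $r$. It vanishes at $-1\pm is_0$ and has a simple pole at $-1$. As $\operatorname{Im}\nu\to\pm\infty$, it tends exponentially fast to $e^{\mp i\delta_*}$.

Equation (15) is also solved by $F=F_0Q$, with the periodic factor

$$Q(\nu)=d_0+d_+\cot\pi(\nu-is_0)+d_-\cot\pi(\nu+is_0). \tag{16}$$

Define the distribution $f=(2\pi i)^{-1}\int F(\nu)p^{-\nu}d\nu$. The contour runs close to the imaginary axis, to the right of $0$ and to the left of $\pm is_0$. Moving it one unit to the left crosses only the pole at $0$. Equation (15) then gives $(1-1/p)f=\mathcal Kf-rQ(0)/p$. Thus $v=(1-1/p)f$ solves Eq. (13), and it is smooth because $kF$ decays exponentially.

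The poles at $\pm is_0$ determine the large-$p$ behaviour. The limits of $F$ at $\pm i\infty$ determine the singularity at $p=1$, since ${\rm PV}\,(p-1)^{-1}$ has Mellin transform $-\pi\cot\pi\nu$. Altogether,

$$\begin{aligned}\sigma&=-r\,[d_0+i\coth(\pi s_0)(d_+-d_-)],\\B\pm i\pi v(1)&=e^{\mp i\delta_*}\,[d_0\mp i(d_++d_-)],\\v(p)&=-\tfrac1\pi\big[d_+F_0(is_0)p^{-is_0}+d_-F_0(-is_0)p^{is_0}\big]+O(p^{-\beta})\quad(p\to\infty).\end{aligned} \tag{17}$$

In particular, $\sigma$ and $d_\pm$ can be prescribed freely.

For $d_++d_-=0$ the atom–dimer phase shift is $-\delta_*$. Modulo $\pi$, this is the constant $\delta_\infty=1.736$ of Ref. [13]; see also Eq. (29) of Ref. [17]. A trapezoidal evaluation of Eq. (14) by hand gives $\delta_*\approx1.406$, in agreement. The proofs do not use this numerical value.

To perturb these solutions we need an invertibility statement. Let $\Omega(p)=p^{-\beta}(1+1/p)$. Let $\mathcal B$ be the space of $C^1$ functions on $(0,\infty)$ with finite norm $\sup(|v|+p|v'|)/\Omega$. We claim that *the map $\mathcal T(v,B)=v-\mathcal Kf[v,B]$ is an isomorphism from $\mathcal B\times\mathbb C$ to $\mathcal B$.*

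Let $\iota$ denote restriction to $p>1$. The function $\mathcal K(f[v,0]-\iota v)$ and its first two logarithmic derivatives are $O(p^{-\beta})$ at $0$ and $O(1/p)$ at infinity. Both bounds are $o(\Omega)$, so this operator is compact by the Arzelà–Ascoli theorem.

Next, $1-\mathcal K\iota$ has the same Fredholm properties as $1-\iota\mathcal K$. In the variable $\ln p$, and with weight $p^\beta$, the latter is a Wiener–Hopf operator on $L^\infty(0,\infty)$. Its kernel is integrable and its symbol is $1-k(\beta+is)$. Krein's theorem states that such an operator is Fredholm if its symbol does not vanish, with index equal to minus the winding number [18]. The winding number is $+1$, because one pole and no zeros lie between $\operatorname{Re}\nu=\beta$ and $\operatorname{Re}\nu=2$. The extra unknown $B$ raises the index from $-1$ to $0$.

It remains to prove injectivity. Suppose that $v=\mathcal Kf$. Starting from $f=O(p^{-\beta})$ and using this equation twice gives $f=O(p^{2-\beta})$ as $p\to0$. The Mellin transform $F$ of $f$ is therefore analytic for $\beta-2<\operatorname{Re}\nu<\beta$, is bounded on closed substrips, and satisfies Eq. (15). Then $F/F_0$ extends to a bounded entire periodic function that vanishes at $0$. It is identically zero, which proves the claim.

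**Matching to the trap**

We now take $\gamma$ large and $|z|\le\Lambda_q/\gamma$. Write $\mathbf c=(c_0,\dots,c_q)$ and $\sigma=\sum_{m\le q}\sqrt{b_m}\,c_m$. For $n>q$ we introduce

$$p_n=\frac{2\mu_n^2}\gamma,\qquad h_n=\frac{d\ln p_n}{dn}=\frac1{2\mu_n^4},\qquad f_n=\frac{\gamma\mu_n^3}{C_0}\,c_n,\qquad w_n=\frac{\gamma\mu_n}{2C_0}\sum_mX_{nm}c_m. \tag{18}$$

For these $n$, Eq. (5) becomes

$$\Big(\frac{g_n}\gamma-1\Big)f_n=p_nw_n,\qquad w_n=S_n+\sum_{m>q}\mu_n\mu_mX_{nm}h_mf_m, \tag{19}$$

where $S_n=[\sigma+O(|\mathbf c|/n)]/p_n$ by Eq. (10).

The value $p=1$ corresponds to the index $n_*=q+\frac34+\gamma^2/4$. Choose an integer $j$ such that $\theta=n_*-j$ satisfies $|\theta|\le\frac34$. We set aside the equation with $n=j$, and treat $t=h_jf_j$ as an unknown.

Stirling's formula gives $g_n=\gamma p_n+O(|z|n^{-1/2}+n^{-3/2})$. For $m\ne j$ it follows that

$$f_m=\bar f_m\Big[1+O\Big(\frac1{\gamma(1+p_m^2)}\Big)\Big],\qquad \bar f_m=\frac{p_mw_m}{p_m-1}. \tag{20}$$

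Put $\bar f_j=f_j$. We split the sum in Eq. (19) as $K_\gamma(w,t)(p_n)+\mathcal R(w,t)_n$, where

$$K_\gamma(w,t)(p)=\sum_{m>q}\ell(p/p_m)\,h_m\bar f_m .$$

Let $\mathcal S$ be the sequence space with norm $\sup|w_n|/\Omega(p_n)$. Define $\mathcal S_+$ and $\mathcal B_+$ by replacing $\Omega$ with $\Omega+1$, so that they admit Efimov tails. Put $Z=1/\theta-\pi\cot\pi\theta$, which is bounded. We use three estimates.

(a) The map $K_\gamma:\mathcal S\times\mathbb C\to\mathcal B$ has norm $O(\ln\gamma)$.

(b) The map $\mathcal R:\mathcal S_+\times\mathbb C\to\mathcal S$ has norm $O(\gamma^{\beta-1})$.

(c) If $w_n=v(p_n)$ and $t=B-Zv(1)$, then $\|K_\gamma(w,t)-\mathcal Kf[v,B]\|_{\mathcal B}=O(\gamma^{\beta-1})(\|v\|_{\mathcal B_+}+|B|)$.

All three rest on the bound $|\ell|+|x\ell'|+|x^2\ell''|=O(\min(x,1/x))$ and on the identity

$$h_m\,\frac{p_m}{p_m-1}=\frac{p_m+1}{2p_m}\,\frac1{m-n_*}. \tag{21}$$

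By Eq. (21), the terms with $\frac12\le p_m\le2$ produce at most a harmonic sum, of order $\ln\gamma$. In the other terms, $\bar f_m=O(p_m^{-\beta})$ for $w\in\mathcal S$, and $\bar f_m=O(p_m^{-\beta}+1)$ for $w\in\mathcal S_+$. Since $\sum_m h_m\ell(p/p_m)p_m^{-\beta}=O(p^{-\beta})$, estimate (a) follows.

For (b) there are three relative errors to consider.

- The error $1/n$ in Eq. (10) contributes $O(n^{-1}(p_n^{-\beta}+1)\ln\gamma)$. This is $O(\gamma^{-1}\ln\gamma)\,\Omega(p_n)$, because $n\ge\gamma^2p_n^2/4$ and $p_n\ge1/\gamma$.
- For the error $1/m$ we use $\ell(p/p_m)=O(p_m/p)$. The contribution is of order $p^{-1}[\sum_m m^{-2}(p_m^{1-\beta}+p_m)+\gamma^{-2}\ln\gamma]=O(\gamma^{\beta-1}/p)$, and $1/p\le\Omega(p)$.
- The error in Eq. (20) decays at large $p_m$, so the argument for (a) bounds its contribution by $O(\gamma^{-1}\ln\gamma)\,\Omega(p_n)$.

For (c), consider first $|m-j|>j/2$. Over a unit step in $m$, the summand varies by $O(1/m)$ times its bound. The Riemann-sum error is therefore estimated like the $1/m$ error above. The part $p'<1/\gamma$ of the integral is also $O(\gamma^{\beta-1}/p)$.

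For $|m-j|\le j/2$ and $m\neq j$, write the summand as $U(m)/(m-n_*)$. Here $U(n_*)=\ell(p)v(1)$ and $U'=O(\gamma^{-2})\min(p,1/p)$. The partial-fraction expansion of the cotangent gives

$$\sum_{0<|m-j|\le j/2}\frac1{m-n_*}=Z+O(1/j),$$

whereas the corresponding principal value is $O(1/j)$. The sum and the integral of $[U(m)-U(n_*)]/(m-n_*)$ differ by $O(\gamma^{-2}\ln\gamma)\min(p,1/p)$. Finally, the term $m=j$ combines with $Z\ell(p)v(1)$ to give $B\ell(p)$, up to a smaller error. The same argument applies after acting with $p\,\partial_p$. This proves (c).

We can now solve Eq. (19) for $n\ne j$. Put $v=\sigma/p+K_\gamma(w,t)$, $e_n=w_n-v(p_n)$ and $B=t+Zv(1)$. The equations are equivalent to

$$\begin{aligned}v-\mathcal Kf[v,B]-\sigma/p&=\{K_\gamma(v,t)-\mathcal Kf[v,B]\}+K_\gamma(e,0),\\e&=\mathcal R(v+e,t)+(S_n-\sigma/p_n)_n .\end{aligned} \tag{22}$$

The last term has $\mathcal S$-norm $O(\gamma^{-\beta}|\mathbf c|)$.

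Given $\mathbf c$ and $d_\pm$, let $(v^0,B^0)$ be the threshold solution (17) with the same $\sigma$ and $d_\pm$. We require $v-v^0\in\mathcal B$. By (a) and (c), this is equivalent to $w_n=v^0(p_n)+O(\Omega(p_n))$.

By (b), the second line of Eq. (22) determines $e$ through a Neumann series. By (a) and (c), the first line is then a small perturbation of the invertible map $\mathcal T$. There is thus exactly one solution, and

$$\|v-v^0\|_{\mathcal B}+|B-B^0|+\|e\|_{\mathcal S}=O(\varepsilon)\,\mathcal D,\qquad \varepsilon=(\gamma^{-\beta}+\gamma^{\beta-1})\ln\gamma, \tag{23}$$

where $\mathcal D=|\mathbf c|+|d_+|+|d_-|$.

The solution is linear in the data and analytic in $z$. By uniqueness, it is real when $z$ and $\mathbf c$ are real and $d_-=\overline{d_+}$. For $d_\pm=0$ and fixed $j$ it is also jointly continuous in $(z,\gamma)$. Indeed, the bounds are uniform, so any pointwise limit of solutions solves the limiting equations by dominated convergence, and that solution is unique.

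Two sets of equations remain. The one with $n=j$ reads $[-\theta+O(1/\gamma)]\,t=w_j$. We substitute $t=B-Zv(1)$ and multiply by $\sin(\pi\theta)/\theta$, which is bounded away from zero. This gives $B\sin\pi\theta+\pi v(1)\cos\pi\theta=O(\varepsilon)\mathcal D$. By Eq. (17), it takes the form

$$d_0\sin\chi-(d_++d_-)\cos\chi=O(\varepsilon)\,\mathcal D,\qquad \chi=\frac\pi2\Big(\frac1{a^2}+\frac32\Big)-\delta_*. \tag{24}$$

By Eq. (11), the equations with $n\le q$ are

$$\big[\Pi-\sqrt\pi\,zW(z)\big]\mathbf c+\sqrt\pi\,z\,\boldsymbol\Sigma=-\sqrt\pi\,\gamma z\,\mathbf c, \tag{25}$$

where

$$\Sigma_n=\sum_{m>q}X_{nm}c_m=\frac{4C_0^2\sqrt{b_n}}{\gamma^2}\sum_{m>q}\frac{h_mf_m}{p_m}\,[1+O(1/m)]=O(\gamma^{\beta-1})\,\mathcal D. \tag{26}$$

Finally, $\sqrt{8n}\simeq2p_n/a$ and $w_n\simeq f_n$ at large $n$. Comparing Eqs. (6) and (17), the three-body boundary condition says that, for some $D$,

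$$d_\pm=\pm\frac D{2i}\,e^{\pm i\Phi},\qquad \Phi=s_0\ln(a/a_{*0})+i\eta_*,\qquad \kappa_*a_{*0}=2e^{\arg F_0(is_0)/s_0}. \tag{27}$$

When $\sin\Phi=0$, the choice $d_0=0$ in Eq. (17) gives a three-atom wave with no atom–dimer wave. So $a_{*0}\approx0.32/\kappa_*$ is the familiar zero of free-space recombination for $\eta_*=0$ [17].

## 3 Dark states and the Efimov surfaces

A dark state is a solution with $d_+=d_-=0$. In that case $\boldsymbol\Sigma$ is linear in $\mathbf c$. Equation (25) then says that $-\sqrt\pi\gamma z$ is an eigenvalue of a matrix $\Pi+O(1/\gamma)$, which is real for real $z$.

Since $\Lambda_q$ is simple, this matrix has a simple eigenvalue $\Lambda^{(0)}(z,\gamma)=\Lambda_q+O(1/\gamma)$, with eigenvector $\mathbf u+O(1/\gamma)$. Both are real and continuous for real $z$. We insert this eigenvector into Eq. (24), where now $d_0=-\sigma/r$. The full problem is reduced to two real equations in the two real unknowns $z$ and $\gamma$:

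$$\Lambda_q+\sqrt\pi\,\gamma z+O(1/\gamma)=0,\qquad \frac{\sigma_q}r\sin\chi+O(\varepsilon)=0 .$$

Consider the rectangle $-\Lambda_q\le\gamma z\le0$, $|\chi-l\pi|\le\pi/4$, for a large integer $l$. On it $n_*$ varies by $\frac12$, so a single $j$ serves throughout, and both left-hand sides are continuous. The first has opposite signs on the sides $\gamma z=-\Lambda_q$ and $\gamma z=0$. Since $\sigma_q\ne0$, the second has opposite signs on the other two sides.

By the Poincaré–Miranda theorem, the two functions have a common zero. At this zero $z=-\Lambda_q/(\sqrt\pi\gamma)+O(\gamma^{-2})$ and $\chi=l\pi+O(\varepsilon)$. We have proved the main result, which we state with units restored.

**Result 1.** *For every $q\ge0$ and every sufficiently large integer $l$, there is a scattering length $a_{q,l}>0$ at which the model has a dark state with $A\neq0$. Its energy $E_{q,l}$ is real, and as $l\to\infty$,*

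$$\frac{a_{\rm ho}^2}{a_{q,l}^2}=2l-\frac32+\frac{2\delta_*}\pi+o(1),\qquad \frac{E_{q,l}}{\hbar\omega}=3+2q+\sqrt{\frac2\pi}\,\Lambda_q\frac{a_{q,l}}{a_{\rm ho}}+O(1/l). \tag{28}$$

*The state, its energy and $a_{q,l}$ are independent of $\kappa_*$ and $\eta_*$. Its width is exactly zero.*

The error terms concern only the location of the state. The absence of loss is exact. With $\beta=\frac12$, the $o(1)$ term is $O(l^{-1/4}\ln l)$.

For $q=0$, these states lie on the branch that starts from three atoms in the lowest trap level. For $q\ge2$ the oscillator level is degenerate, and they lie on the branch with the largest first-order shift.

A dark state does not involve $\kappa_*$. By dimensional analysis, it remains an eigenstate when the wave number, $1/a$ and $1/a_{\rm ho}$ are multiplied by any common factor. For each fixed $\kappa_*$, the spectrum therefore contains an entire ray $0<T<\infty$, whereas Eq. (1) allows only a geometric sequence of values of $T$.

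The geometric sequence reappears in a different role. Fix a dark point, and let $c$ be the dark solution. Let $c'$ be any member of the family constructed in Sec. 2, which has the $q+3$ parameters $\mathbf c'$ and $d_\pm$. Write $M_{nm}=(g_n-\gamma)\delta_{nm}-X_{nm}$.

Since $c_n=O(n^{-3/4-\beta/2})$ and $c'_m=O(m^{-3/4})$, Eq. (9) shows that $\sum c_nM_{nm}c'_m$ converges absolutely. By the symmetry of $M$,

$$\sum_{n\le q}c_n(Mc')_n+c_j(Mc')_j=0 .$$

This is a nontrivial linear relation among the $q+2$ remaining equations. Hence there is a second solution $c'$ at the same energy, which may be taken real.

The second solution is not dark, because $\Lambda^{(0)}$ is simple. It therefore satisfies Eq. (27) with real $\Phi$ and $D\ne0$. After subtracting a multiple of $c$, we may assume that $\mathbf c'\perp\mathbf u$. Equation (25) then gives $|\mathbf c'|=o(|D|)$. Since $\sin\chi=O(\varepsilon)$, Eq. (24) gives $\sin\Phi=O(\varepsilon)$.

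**Result 2.** *For every $\kappa_*$ and $\eta_*$, the spectrum contains the entire ray through each dark point of Result 1. For $\eta_*=0$, two levels cross exactly at a geometric sequence of points on this ray, with ratio $e^{\pi/s_0}$. At these points $\sin[s_0\ln(a/a_{*0})]=o(1)$ as $l\to\infty$.*

The crossings between three-atom and atom–dimer levels, which the coupling generally turns into avoided crossings [10], thus close at infinitely many points.

## 4 Stability between the dark points

We now fix $\eta_*>0$ and calculate the width on the same branch for all small $a>0$. Inserting Eq. (27) into Eq. (17) gives $d_++d_-=D\sin\Phi$ and $d_0=-\sigma/r-D\coth(\pi s_0)\cos\Phi$. Define

$$\mathcal N=\cos\chi\sin\Phi+\coth(\pi s_0)\sin\chi\cos\Phi,\qquad \mathcal G=\frac{\sin\chi\sin\Phi}{\mathcal N}. \tag{29}$$

Since $\operatorname{Im}(\sin\Phi\,\overline{\cos\Phi})=\frac12\sinh2\eta_*>0$, the quantity $\mathcal N$ is bounded away from zero, uniformly in $a$ and $\kappa_*$. Equation (24) therefore determines $D$ as a linear function of $\mathbf c$, analytic in $z$, with

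$$rD\sin\Phi=-\sigma\,\mathcal G+O(\varepsilon)|\mathbf c| . \tag{30}$$

We split the solution into a part with $d_\pm=0$ and a part with $\mathbf c=0$. Correspondingly, $\boldsymbol\Sigma=\boldsymbol\Sigma^{(0)}+\boldsymbol\Sigma^{(1)}$. The first part is the one used in Sec. 3.

The second part has $S_n=0$, so it is small at low momenta. Start from $f_m=O(p_m^{-\beta})|D|$ and insert this twice into Eq. (19), exactly as in the injectivity proof. This gives $f_m=O(p_m^{2-\beta}\ln\gamma)|D|$ for $p_m\le\frac12$. The terms with $p_m<\varepsilon^{1/2}$ in the last sum of Eq. (26) therefore contribute $O(\varepsilon^{(1-\beta)/2}\ln\gamma)|D|=o(|D|)$.

In the remaining terms, Eq. (23) lets us replace the solution by the threshold solution, with an error $O(\varepsilon^{(1-\beta)/2})|D|$. The argument for estimate (c) then turns the sum into an integral:

$$\sum_{m>q}\frac{h_mf_m}{p_m}=\int_0^\infty f[v^0,B^0]\,\frac{dp}{p^2}+o(|D|)=F(-1)+o(|D|).$$

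The last step holds because $Q(0)=0$ for this part, so that $F$ is analytic for $-2<\operatorname{Re}\nu<0$.

By Eq. (15), $F(-1)=[1-k(0)]\,rQ'(0)$. Equation (16) gives $Q'(0)=\pi D\sin\Phi/\sinh^2(\pi s_0)$. Using Eq. (30), we obtain

$$\Sigma^{(1)}_n=\frac{4C_0^2}{\gamma^2}\left[\sqrt{b_n}\,\frac{\pi[k(0)-1]}{\sinh^2(\pi s_0)}\,\mathcal G\,\sigma+o(|\mathbf c|)\right],\qquad k(0)=\frac{4\pi}{3\sqrt3}. \tag{31}$$

First-order perturbation of the simple eigenvalue $\Lambda^{(0)}$ now reduces Eq. (25) to

$$-\sqrt\pi\,\gamma z=\Lambda^{(0)}(z,\gamma)+\sqrt\pi\,z\,\frac{4C_0^2\sigma_q^2}{\gamma^2}\left[\frac{\pi[k(0)-1]}{\sinh^2(\pi s_0)}\,\mathcal G+o(1)\right].$$

By Rouché's theorem, this equation has exactly one root in $|z|<\Lambda_q/\gamma$. The root lies at $z=-\Lambda_q/(\sqrt\pi\gamma)+O(\gamma^{-2})$.

The function $\Lambda^{(0)}$ is real on the real axis, and Cauchy's estimate gives $\partial_z\Lambda^{(0)}=O(1)$ near the root. Hence $\operatorname{Im}\Lambda^{(0)}=O(\operatorname{Im}z)$, which is negligible compared with $\gamma\operatorname{Im}z$. Taking imaginary parts, with width $\Gamma_T=-2\operatorname{Im}E=4\operatorname{Im}z$, yields the following.

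**Result 3.** *Fix $q\geq0$ and $\eta_*>0$. As $a/a_{\rm ho}\to0^+$, the eigenvalue $E/\hbar\omega=3+2q+\sqrt{2/\pi}\,\Lambda_q\,a/a_{\rm ho}+O(a^2/a_{\rm ho}^2)$ has width*

$$\frac{\Gamma_T}{\hbar\omega}=\frac{\Lambda_q\sigma_q^2}3\,\frac{128(4\pi-3\sqrt3)}{3\sqrt3\,\pi\sinh^2(\pi s_0)}\Big(\frac a{a_{\rm ho}}\Big)^4\left[\frac{\coth(\pi s_0)\,\sinh(2\eta_*)\,\sin^2\chi}{2\,|\mathcal N|^2}+o(1)\right], \tag{32}$$

*uniformly in $\kappa_*$. Here $\chi=\frac\pi2(a_{\rm ho}^2/a^2+\frac32)-\delta_*$, and $\Phi$ and $\mathcal N$ are given by Eqs. (27) and (29). The width is exactly zero at $a=a_{q,l}$.*

The fraction in square brackets is $\operatorname{Im}\mathcal G$. For $q=0$, the numerical prefactor is $0.4166$. Since $\coth(\pi s_0)\approx1$, we have $|\mathcal N|^2\approx\sin^2(\chi+\operatorname{Re}\Phi)+\sinh^2\eta_*$. The width is thus a sequence of Fano profiles, periodic in $a_{\rm ho}^2/a^2$. The peaks move with $\kappa_*$, but the zeros do not.

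We can check Eq. (32) against the free-space theory. Write $\mathcal G=[\cot\chi+\coth(\pi s_0)\cot\Phi]^{-1}$. By a contour integration, averaging over $\chi$ at fixed $\Phi$ replaces $\cot\chi$ by $-i$. With $\Phi_r=s_0\ln(a/a_{*0})$, this gives

$$\langle\operatorname{Im}\mathcal G\rangle=\sinh^2(\pi s_0)\,\frac{\sin^2\Phi_r+\sinh^2\eta_*+\frac12\coth(\pi s_0)\sinh2\eta_*}{\sinh^2(\pi s_0+\eta_*)+\cos^2\Phi_r}. \tag{33}$$

For $q=0$, the mean decay rate is then $\alpha\int\varphi_0^6\,d^3r=\alpha/(3\sqrt3\,\pi^3a_{\rm ho}^6)$, where

$$\alpha=\frac{128\pi^2(4\pi-3\sqrt3)}{\sinh^2(\pi s_0)}\,\langle\operatorname{Im}\mathcal G\rangle\,\frac{\hbar a^4}m .$$

This is the known sum of the event rate constants for recombination into the shallow dimer and into deep dimers [13, 17]. It includes the constant $67.1$ and the full dependence on $\kappa_*$ and $\eta_*$. To leading order, the trap leaves the mean loss rate unchanged and redistributes it over $a$.

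In free space, the rate constant is positive for all $a>0$ once $\eta_*>0$, because a recombining dimer escapes. In the trap, the dimer returns. At the dark points, the amplitude for reaching short distances through the atom–dimer state cancels the direct amplitude exactly.

## 5 Conclusion

We have treated three zero-range bosons in a harmonic potential with all hyperspherical channels coupled. On every oscillator level there are infinitely many finite scattering lengths at which an interacting state of zero angular momentum has no Efimov component and no width. These states generate rays on which the radial law (1) fails and on which levels cross exactly. The width between the dark points is given by Eq. (32), whose zeros can be located without knowing $\kappa_*$ or $\eta_*$.

The analysis has limits. It is asymptotic in $l$, and it does not give the smallest $l$ for which a dark state exists. We have not shown that there is only one dark point per period, and in a degenerate level we have followed only the uppermost branch. The vanishing of the width is a statement about the zero-range model in an isotropic harmonic potential. A finite range or an anharmonic lattice site may leave a residual loss, which we have not estimated.
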